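\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{emp}[theorem]{}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Tr}{\operatorname{Tr}}
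\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Torsion orders of weighted Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsion order of a rationally connected variety is the smallest positive multiple of the diagonal that admits a decomposition. We study the problem of computing it for very general complex weighted Fano hypersurfaces of index one. The torsion order of the threefold $X_{12}\subset\PP(1,1,1,4,6)$ is exactly $27720$, and that of $X_{24}\subset\PP(1,1,3,8,12)$ is exactly $5354228880$. In every dimension $n\geq 3$ we find a rationally connected variety whose torsion order exceeds $2^{2^{2^{n-1}}}$, and we determine its prime divisors. The upper bounds come from curves of maximal contact, and the lower bounds from de Rham--Witt forms on inseparable coverings.
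\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective rationally connected variety over $\CC$, with function field $K$. The generic point of $X$ defines a zero-cycle $\delta$ on $X_K$, and some positive multiple of its class comes from $\CH_0(X)$. The smallest such multiple is the \emph{torsion order} $\Tor(X)$ (\cite{CL}, \cite{Kahn}). It is a stable birational invariant, it annihilates the unramified cohomology in positive degrees, and it divides the degree of every unirational parametrization. The problem of computing it for natural classes of varieties was taken up by Chatzistamatiou and Levine \cite{CL}, and is raised again by Schreieder in the introduction to \cite{Sch21}.

Most work on this problem concerns Fano hypersurfaces of degree $d$ in $\PP^{n+1}$. Their torsion order divides $d!$, by an argument of Roitman (\cite{Roi}, \cite{CL}). Lower bounds for very general hypersurfaces rest on the specialization method of Voisin \cite{Voi} and Colliot-Th\'el\`ene and Pirutka \cite{CTP}. Totaro \cite{Tot} combined this method with the inseparable coverings of Koll\'ar \cite{Kol}. Chatzistamatiou and Levine then showed, for $n\geq 3$, that a prime power $q$ divides the torsion order if $d\geq q\lceil (n+2)/(q+1)\rceil$, provided that $q$ is odd or $n$ is even. Schreieder \cite{Sch21} obtained all divisors $m\leq d-\log_2 n$, and further divisors are found in \cite{LS} and \cite{LZ}. In weighted projective spaces, Okada \cite{Oka} used Koll\'ar's coverings to show that very general terminal quasi-smooth Fano threefold hypersurfaces of index one have torsion order greater than one.

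These results leave two questions. The first is to find the actual value of the invariant. For very general Fano hypersurfaces, ordinary or weighted, the only exact values known to us are $1$ and $2$; the latter occurs for quartic double solids \cite{Voi}. The second is how large the torsion order can be in a given dimension $n$. For Fano hypersurfaces in $\PP^{n+1}$ it is at most $(n+1)!$, and has no prime divisor beyond $n+1$.

We address both questions using the $n$-dimensional hypersurfaces
$$
X_d\subset\PP(1,1,a_1,\ldots,a_n),\qquad d=1+a_1+\ldots+a_n,
$$
where $n\geq 3$ and each $a_i$ divides $d$. The torsion order of $X_d$ means that of a resolution of singularities. For very general $X_d$, we prove in Theorem \ref{main} that it divides $d!/(a_1!\cdots a_n!)$, and that it is divisible by every prime power $q\leq d$, with the possible exception of the largest power of each prime dividing $d$.

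When the weights are large, these two bounds are close, and they can coincide. In this way we compute in \ref{exact} the torsion orders of two families of Fano threefolds:
\begin{align*}
\Tor\bigl(X_{12}\subset\PP(1,1,1,4,6)\bigr)&=\lcm(1,\ldots,12)=27720,\\
\Tor\bigl(X_{24}\subset\PP(1,1,3,8,12)\bigr)&=\lcm(1,\ldots,24)=5354228880.
\end{align*}
Weights built from Sylvester's sequence $2,3,7,43,\ldots$ are a familiar source of examples with doubly exponential invariants; see \cite{ETW}. For such weights the degree $d$ is doubly exponential in $n$, and we show in \ref{growth} that the torsion order lies between $2^d/d$ and $d\,3^d$. Torsion orders of rationally connected varieties can therefore be \emph{triply exponential} in the dimension. Our bounds do not determine the torsion order of ordinary hypersurfaces.

The upper bound adapts Roitman's argument, with weighted rational curves in place of lines. For the lower bound we specialize to a covering $y^q=g(x_1,\ldots,x_n)$ in characteristic $p$, where $q=p^e$. The differential form on it is Koll\'ar's, and the idea of lifting this form to the de Rham--Witt complex is due to Chatzistamatiou and Levine. To reach the prime powers that do not divide $d$, we have to allow degenerations that are very singular at infinity. We do not resolve them. We specialize only an open subset, as in \cite{LS}, and prove that the lifted form vanishes along every arc that leaves this subset. This is a characteristic $p$ counterpart of the vanishing conditions for unramified classes in \cite{Sch19} and \cite{Sch21}. The computation along arcs also applies when $p=2$ and $n$ is odd, a case that is needed for the two threefolds above.

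\medskip
Section \ref{sec.hypersurfaces} introduces the hypersurfaces, states the main theorem, and sets up the passage to characteristic $p$. The upper bound is proved in Section \ref{sec.curves}. In Section \ref{sec.witt} we explain how de Rham--Witt forms detect zero-cycles on open varieties. The form that we use is constructed in Section \ref{sec.coverings}, and its behavior at the boundary is the subject of Section \ref{sec.boundary}. Section \ref{sec.values} completes the proof and gives the applications.

\section{Weighted hypersurfaces of index one}
\label{sec.hypersurfaces}

Throughout the article we fix an integer $n\geq 3$ and positive integers $a_1,\ldots,a_n$, each of which divides
$$
d:=1+a_1+\ldots+a_n.
$$
In particular $a_i\leq d/2$. We put $a_0:=1$. Let $P:=\PP(1,1,a_1,\ldots,a_n)$ be the weighted projective space over $\CC$ with coordinates $x_0,y,x_1,\ldots,x_n$. The open subset $x_0\neq 0$ is the affine space $\AA^{n+1}$. Choose a projective toric resolution $\wt P\to P$ that is an isomorphism over $\AA^{n+1}$.

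\begin{emp}\label{general}
A hypersurface $X\subset P$ of degree $d$ is an ample Cartier divisor, given by a polynomial $F(y,x_1,\ldots,x_n)$ of weighted degree at most $d$. Write $F^{\rm top}$ for the part of $F$ of degree $d$, and $X^\circ:=X\cap\AA^{n+1}$. We call $X$ \emph{general} if its scheme-theoretic preimage $\wt X\subset\wt P$ is smooth and irreducible, and $F^{\rm top}$ has no critical point other than the origin. Both conditions hold on a dense open set of polynomials: the first by Bertini's Theorem, since $\mathcal{O}_P(d)$ is globally generated, and the second because it holds for $y^d+\sum x_i^{d/a_i}$. We call $X$ \emph{very general} if the coefficients of $F$ are algebraically independent over $\QQ$.

A general $X$ is quasi-smooth, with $-K_X=\mathcal{O}_X(1)$. It is thus a Fano variety with quotient singularities, and $\wt X$ is rationally connected \cite{Zha}. We set $\Tor(X):=\Tor(\wt X)$.
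\end{emp}

\begin{definition}\label{admissible}
A prime power $q=p^e$ is \emph{admissible} if there is some $b\in\{0,a_1,\ldots,a_n\}$ such that $q\leq d-b$ and $p$ does not divide $d-b$.
\end{definition}

If $p\nmid d$, then every power $q\leq d$ of $p$ is admissible. If $p\mid d$, then some $a_j$ is prime to $p$, because $a_1+\ldots+a_n=d-1$. In this case every power $q\leq d/2$ is admissible. The main result of this article is the following; its proof is completed in \ref{proof.main}.

\begin{theorem}\label{main}
Let $X\subset P$ be a very general hypersurface of degree $d$.
\begin{enumerate}[\rm (i)]
\item The torsion order of $X$ divides $d!/(a_1!\cdots a_n!)$.
\item The torsion order of $X$ is divisible by every admissible prime power.
\end{enumerate}
\end{theorem}

For a geometrically integral variety $U$ over a field $k$, let $\delta_U\in\CH_0(U_{k(U)})$ be the class of the generic point. The next lemma is a form of the specialization property of relative torsion orders (compare \cite{LS}, Lemma 3.8).

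\begin{lemma}\label{specialization}
Let $X$ be general, and let $R\subset\CC$ be a finitely generated ring containing the coefficients of $F$. Let $F_0$ be the image of $F$ under a homomorphism $\varphi:R\to\overline{\FF}_p$, and let $h$ be a monomial. Assume that
$$
U:=\{F_0=0,\ \dd F_0\neq 0,\ h\neq 0\}\subset\AA^{n+1}_{\overline{\FF}_p}
$$
is non-empty and irreducible. Then $\Tor(X)\cdot\delta_{U_k}=0$ for some algebraically closed field $k\supset\overline{\FF}_p$.
\end{lemma}

\begin{proof}
Put $N:=\Tor(X)$. The conditions $F=0$, $\dd F\neq 0$, $h\neq 0$ define a smooth $R$-scheme $\mathcal U$, and $\mathcal U_\CC$ is a dense open subset of $X^\circ$. Since $\CH_0(\wt X)=\ZZ$, we have $N\delta_{\wt X}=N[z]$ for every point $z\in\wt X(\CC)$. Taking $z$ outside $X^\circ$ gives $N\delta_{\mathcal U_\CC}=0$. Hence $N\delta_{\mathcal U_E}=0$ for some finitely generated field $E$ with $R\subset E\subset\CC$.

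Choose a discrete valuation ring $A$ with field of fractions $E$ that dominates the localization of $R$ at $\ker(\varphi)$ (\cite{EGA}, 7.1.7). Let $\kappa$ be its residue field. The local ring $B$ of $\mathcal U_A$ at the generic point of the closed fiber is a discrete valuation ring, with field of fractions $E(\mathcal U_E)$ and residue field $\kappa(\mathcal U_\kappa)$. The two fibers of the tautological section of $\mathcal U_B$ represent $\delta_{\mathcal U_E}$ and $\delta_{\mathcal U_\kappa}$. Specialization of Chow groups (\cite{Ful}, 20.3) gives $N\delta_{\mathcal U_\kappa}=0$. Now take for $k$ an algebraically closed field containing $\kappa$ and $\overline{\FF}_p$, compatibly with the maps from $R$.
\end{proof}

\section{Curves of maximal contact}
\label{sec.curves}

In this section $X\subset P$ is a general hypersurface of degree $d$, with function field $K$ and generic point $\delta\in X^\circ(K)$. We rename the coordinates $y,x_1,\ldots,x_n$ as $z_0,\ldots,z_n$. Their weights $a_0,\ldots,a_n$ have sum $d$. We shall construct a one-cycle on $\wt P_K$ that meets $\wt X$ only at $\delta$. The following lemma ensures that the curves involved are finite in number.

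\begin{lemma}\label{no lines}
Every morphism $\gamma:\AA^1_{\overline K}\to X^\circ_{\overline K}$ with $\gamma(0)=\delta$ is constant.
\end{lemma}

\begin{proof}
Write $\gamma=(\gamma_0,\ldots,\gamma_n)$ with $\gamma_i\in\overline K[s]$, and suppose that $\rho:=\max_i\deg(\gamma_i)/a_i$ is positive. Let $c_i$ be the coefficient of $s^{\rho a_i}$ in $\gamma_i$, which is zero if $\rho a_i$ is not an integer. The vector $c=(c_i)$ is non-zero, so $(\partial F^{\rm top}/\partial z_l)(c)\neq 0$ for some $l$. Then $(\partial F/\partial z_l)(\gamma)$ has degree exactly $\rho(d-a_l)$.

Let $\partial_1,\ldots,\partial_n$ be a basis for the $\CC$-derivations of $\overline K$, acting on $\overline K[s]$ through the coefficients. The vectors $\partial_1\gamma,\ldots,\partial_n\gamma$ are linearly independent at $s=0$, and $\dd\gamma/\dd s\neq 0$. After renumbering, the matrix with rows $\dd\gamma/\dd s,\partial_1\gamma,\ldots,\partial_{n-1}\gamma$ thus has rank $n$. Its rows are orthogonal to the gradient $(\nabla F)(\gamma)$. So the vector of its signed maximal minors equals $f\cdot(\nabla F)(\gamma)$ for some non-zero $f\in\overline K(s)$. Since $X^\circ$ is smooth, the entries of the gradient have no common zero, and $f$ is a polynomial. The minor omitting the $l$-th column therefore has degree at least $\rho(d-a_l)$. But expanding this determinant shows that its degree is at most $\rho(d-a_l)-1$, a contradiction.
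\end{proof}

\begin{proposition}\label{upper}
The torsion order of $X$ divides $M:=d!/(a_1!\cdots a_n!)$.
\end{proposition}

\begin{proof}
Introduce $d$ variables $c_{ij}$, for $0\leq i\leq n$ and $1\leq j\leq a_i$, and give $c_{ij}$ the weight $j$. Consider the parametrized curve
$$
\gamma_c(s):=\Bigl(z_i(\delta)+\sum_{j=1}^{a_i}c_{ij}s^j\Bigr)_{0\leq i\leq n}.
$$
Then $F(\gamma_c(s))=\sum_{j=1}^dF_j(c)s^j$, where $F_j\in K[c]$ is homogeneous of weight $j$. By Lemma \ref{no lines}, the only common zero of $F_1,\ldots,F_d$ over $\overline K$ is $c=0$. Hence $K[c]$ is a finite free module over $K[F_1,\ldots,F_d]$, and a comparison of Hilbert series shows that its rank is $M$. The equations
$$
F_1=\ldots=F_{d-1}=0,\qquad F_d=1
$$
thus define a finite $K$-scheme $Z$ of degree $M$.

Let $c\in Z(\overline K)$, and let $m_c$ be its multiplicity in $Z_{\overline K}$. Extend $\gamma_c$ to a morphism $\PP^1_{\overline K}\to\wt P_{\overline K}$, and write $\Gamma_c$ for the direct image of the fundamental cycle. The image of $s=\infty$ in $P$ is the point $(0:c_{0,a_0}:\ldots:c_{n,a_n})$. It does not lie on $X$, because $F^{\rm top}(c_{0,a_0},\ldots,c_{n,a_n})=F_d(c)=1$. As $F(\gamma_c(s))=s^d$, we obtain an equality of cycles $\Gamma_c\cdot\wt X=d\,\delta$.

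The group $\mu_d$ acts on $Z$ by $c_{ij}\mapsto\zeta^jc_{ij}$, that is, by the substitution $s\mapsto\zeta s$. Both $m_c$ and $\Gamma_c$ are constant on orbits. If the stabilizer of $c$ has order $r$, then $\gamma_c$ is a polynomial in $s^r$, so the cycle $\Gamma_c$ is divisible by $r$, while the orbit has $d/r$ elements. It follows that
$$
\Gamma:=\frac1d\sum_{c\in Z(\overline K)}m_c\Gamma_c
$$
has integral coefficients. This cycle is Galois invariant, hence defined over $K$, and $\Gamma\cdot\wt X=M\delta$.

The group $\CH_1(\wt P_K)$ is generated by closures of torus orbits, which are defined over $\CC$. Restricting to the divisor $\wt X$, we see that the class of $M\delta$ comes from $\CH_0(\wt X)$.
\end{proof}

\section{De Rham--Witt forms and zero-cycles}
\label{sec.witt}

Let $k$ be an algebraically closed field of characteristic $p>0$. Fix $q=p^e$ with $e\geq 1$, and put $W:=W_e(k)$, so that $q=0$ in $W$. We work with smooth $k$-schemes and their localizations. These include finitely generated fields over $k$, and discrete valuation rings essentially of finite type over $k$. A \emph{lifting} of such a scheme is a smooth $W$-scheme, or a localization of one, with the given reduction modulo $p$. Differential forms on liftings are taken relative to $W$.

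\begin{emp}\label{witt facts}
We use the following properties of the de Rham--Witt sheaves $W_e\Omega^i$.
\begin{enumerate}[\rm (a)]
\item They are \'etale sheaves, and restriction to a dense open subset is injective on sections (\cite{Ill}, I.1.14 and I.3.9).
\item Let $\mathbf F,\mathbf R:W_{j+1}\Omega^i\to W_j\Omega^i$ be the Frobenius and the restriction, and let $C$ be the Cartier operator. Then $C\mathbf F^j=\mathbf F^{j-1}\mathbf R$ as maps $W_{j+1}\Omega^i\to\Omega^i$. Multiplication by $p^{e-1}$ on $W_e\Omega^i$ has the same kernel as $\mathbf R^{e-1}$ (\cite{Ill}, I.3.3 and I.3.4).
\item If $\wt Y$ is a lifting of $Y$, there are isomorphisms of abelian sheaves
$$
W_e\Omega^i_Y\simeq\mathcal H^i(W_e\Omega^\bullet_Y)\simeq\mathcal H^i(\Omega^\bullet_{\wt Y}),
$$
functorial for morphisms of liftings. The first is induced by $\mathbf F^e:W_{2e}\Omega^i\to W_e\Omega^i$ (\cite{IR}, III.1.4). The second is the comparison with crystalline cohomology (\cite{Ill}, II.1.4), and is compatible with the two projections to $\mathcal H^i(\Omega^\bullet_Y)$.
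\item They are presheaves with transfers on smooth $k$-schemes (\cite{CR}, and Theorem B.2.1 in R\"ulling's appendix to \cite{KSY}). Moreover $W_e\Omega^i(\PP^1_Y)=W_e\Omega^i(Y)$, by the projective bundle formula of \cite{Gro}.
\end{enumerate}
By (c), a closed $i$-form $\eta$ on $\wt Y$ defines a section $[\eta]\in W_e\Omega^i(Y)$. The pull-back of $[\eta]$ along a morphism of $k$-schemes can be computed with \emph{any} lifting of that morphism. We shall use this freedom repeatedly.
\end{emp}

\begin{lemma}\label{order criterion}
Let $Y$ be integral, and let $\eta$ be a closed $i$-form on $\wt Y$ with reduction $\bar\eta\neq 0$. If $C\bar\eta=c\bar\eta$ for some $c\in k^\times$, then $[\eta]$ has order $q$ in $W_e\Omega^i_{k(Y)}$.
\end{lemma}

\begin{proof}
Lift $[\eta]$ to $\alpha\in W_{e+1}\Omega^i_{k(Y)}$. By \ref{witt facts} (c), the forms $\bar\eta$ and $\mathbf F^e\alpha$ differ by an exact form. So \ref{witt facts} (b) gives $\mathbf R^{e-1}[\eta]=C^e\mathbf F^e\alpha=C^e\bar\eta\neq 0$, and hence $p^{e-1}[\eta]\neq 0$.
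\end{proof}

Let $O$ be a discrete valuation ring essentially of finite type over $k$, with residue field $\kappa$. We call an element of $W_e\Omega^i_{\Frac(O)}$ \emph{negligible} if it belongs to the kernel of $W_e\Omega^i_O\to W_e\Omega^i_\kappa$. By \ref{witt facts} (a), this can be checked after a local \'etale extension of $O$ with the same residue field.

\begin{emp}\label{log}
Choose a lifting $\wt O$ of $O$, and an element $t\in\wt O$ that lifts a uniformizer. Then $\wt O[1/t]$ and $\wt O/t$ are liftings of $\Frac(O)$ and $\kappa$. Put
$$
\Omega^i(\log t):=\Omega^i_{\wt O}+\dlog t\wedge\Omega^{i-1}_{\wt O}.
$$
The submodule $t\,\Omega^i(\log t)$ is the kernel of $\Omega^i_{\wt O}\to\Omega^i_{\wt O/t}$. Consequently, \emph{the class of a closed form in $t\,\Omega^i(\log t)$ is negligible.}
\end{emp}

\begin{definition}\label{def.boundary}
Let $U$ be a smooth $k$-variety. An \emph{escaping arc} is a $k$-morphism $\gamma:\Spec\Frac(O)\to U$, with $O$ as above, that does not extend to $\Spec O$. A section $\alpha\in W_e\Omega^i(U)$ \emph{vanishes at the boundary} if $\gamma^*\alpha$ is negligible for every escaping arc $\gamma$.
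\end{definition}

\begin{proposition}\label{pairing}
Suppose that $\alpha\in W_e\Omega^i(U)$ vanishes at the boundary. If $N\delta_U=0$, then $N\alpha=0$.
\end{proposition}

\begin{proof}
Put $L:=k(U)$. The transfers give a homomorphism
$$
Z_0(U_L)\lra W_e\Omega^i_L,\qquad z\longmapsto\Tr_{L(z)/L}(z^*\alpha)
$$
on zero-cycles, which sends the generic point to $\alpha$. It suffices to show that it respects rational equivalence.

Let $D'$ be the normalization of an integral closed curve in $U_L$, and let $D\supset D'$ be its regular projective model over $L$. Each point of $D\smallsetminus D'$ defines an escaping arc. So the pull-back of $\alpha$ extends to a section $\alpha_D$ on $D$ whose value at these points is zero. Let $f:D\to\PP^1_L$ be a finite morphism. Since $D$ is regular and $k$ is perfect, $f$ spreads out to a finite morphism of smooth $k$-schemes, and the transfer $f_*\alpha_D\in W_e\Omega^i(\PP^1_L)$ is defined. By \ref{witt facts} (d), it takes the same value at $0$ and $\infty$. This means that
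$$
\sum_{z\in D}\operatorname{ord}_z(f)\Tr_{L(z)/L}(z^*\alpha_D)=0.
$$
Only the points of $D'$ contribute to the sum, and the assertion follows.
\end{proof}

\section{Inseparable coverings}
\label{sec.coverings}

Keep the notation of Section \ref{sec.witt}, and assume that $q$ is admissible. Choose $b$ as in Definition \ref{admissible}. Put $h:=1$ if $b=0$, and $h:=x_j$ if $b=a_j$. Let $m\in\ZZ^n$ be the exponent of $h$, and let $V\subset\AA^n_k$ be the open subset where $h\neq 0$. In this section we construct a covering of degree $q$ of an open subset of $V$, together with a de Rham--Witt form of order $q$ on it.

The exponents of the monomials in $x_1,\ldots,x_n$ of weighted degree at most $d$ are the lattice points of the simplex
$$
\Delta:=\{u\in\RR^n_{\geq 0}\mid a_1u_1+\ldots+a_nu_n\leq d\}.
$$
Its vertices are $0$ and the lattice points $(d/a_i)\epsilon_i$, where the $\epsilon_i$ are the standard basis vectors. The point $\mathbf 1:=(1,\ldots,1)$ lies in its interior. For a polynomial $G$ with exponents in $\Delta$ and a face $\Gamma\subset\Delta$, let $G_\Gamma$ be the sum of the terms of $G$ with exponents in $\Gamma$.

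\begin{lemma}\label{choice}
There is a polynomial $G\in\overline{\FF}_p[x_1,\ldots,x_n]$ of weighted degree at most $d$ with the following properties.
\begin{enumerate}[\rm (i)]
\item The function $g:=G/h$ has finitely many critical points on $V$, and its Hessian matrix has rank at least two at each of them.
\item For every face $\Gamma\subset\Delta$ with $m\notin\Gamma$, the function $G_\Gamma/h$ has no critical point on the torus $\GG_m^n$.
\item The coefficient $c$ of $(x_1\cdots x_n)^{p-1}$ in $G^{p-1}$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each property holds on a dense open set of polynomials.

(i) Since $a_i\leq d/2$, all polynomials of ordinary degree at most two are allowed. So the $2$-jet of $g$ at a given point of $V$ is arbitrary. Being critical at that point is a condition of codimension $n$, and being critical with a Hessian of rank less than two has codimension greater than $n$. The assertion follows by counting dimensions.

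(ii) The face $\Gamma$ lies in a facet that does not contain $m$. This is either the facet $\sum a_iu_i=d$, or the facet $u_j=0$ in the case $h=x_j$. Accordingly, $G_\Gamma/h$ is homogeneous of weighted degree $d-b$, or of degree $-1$ in $x_j$. Both numbers are prime to $p$. By Euler's formula, a critical point of $G_\Gamma/h$ on the torus is then a singular point of the hypersurface $G_\Gamma=0$.

To see that there are no such points for general $G$, add the coordinate $u_0:=d-\sum a_iu_i$. Then $\Gamma=\{u\in\RR^I_{\geq 0}\mid\sum_{i\in I}a_iu_i=d\}$ for some $I\subset\{0,\ldots,n\}$. The lattice $\Lambda:=\{u\in\ZZ^I\mid\sum a_iu_i=0\}$ is generated by the vectors $(a_l\epsilon_i-a_i\epsilon_l)/\gcd(a_i,a_l)$, as one checks after localizing at each prime. Since $\lcm(a_i,a_l)\leq d$, adding such a vector to the vertex $(d/a_l)\epsilon_l$ gives a point of $\Gamma$. Hence the differences of lattice points of $\Gamma$ generate $\Lambda$. Up to a monomial factor, $G_\Gamma$ is the pull-back of a Laurent polynomial along the smooth morphism $\GG^n_m\to\Spec\overline{\FF}_p[\Lambda]$. By what we just saw, the $1$-jet of this Laurent polynomial at a given point is arbitrary. So its zero scheme is smooth for general $G$.

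(iii) This is an open condition, and it holds for $G=x_1\cdots x_n$.
\end{proof}

\begin{emp}\label{construction}
Fix such a polynomial $G$. Properties (i)--(iii) continue to hold over $k$. Set
$$
U:=\{(x,y)\in V\times\AA^1\mid y^q=g(x),\ \dd g(x)\neq 0\}.
$$
This is a smooth $k$-scheme. It is irreducible, being homeomorphic to a dense open subset of $V$. Lift the coefficients of $G$ to $W$, and keep the letters $G$ and $g$ for the lifted functions. We obtain liftings $\wt V$ and $\wt U$, and on $\wt U$ we have
$$
\dd g=qy^{q-1}\dd y=0.
$$
Consider the $n$-form $\omega:=h^{-1}\dd x_1\wedge\ldots\wedge\dd x_n$ on $\wt V$. Away from the critical points of $g$ we can locally write $\omega=\dd g\wedge\theta$, and $\theta$ is unique modulo multiples of $\dd g$. The pull-backs of these forms $\theta$ therefore glue to an $(n-1)$-form $\eta$ on $\wt U$. Where $\partial g/\partial x_l$ is invertible,
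\begin{equation}\label{eta}
\eta=\pm\frac{1}{h\cdot\partial g/\partial x_l}\bigwedge_{i\neq l}\dd x_i.
\end{equation}
The $n$-form $\dd\theta$ is locally a multiple of $\dd g$, so $\eta$ is closed. The same construction applies to any $n$-form on a scheme \'etale over $\wt V$, and always yields a closed form.
\end{emp}

\begin{proposition}\label{order}
The section $[\eta]\in W_e\Omega^{n-1}(U)$ has order $q$.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma \ref{order criterion}, working modulo $p$. After renumbering, we may assume that $\partial g/\partial x_1\neq 0$. Then $g,x_2,\ldots,x_n$ is a $p$-basis of $k(V)$, and $y,x_2,\ldots,x_n$ is a $p$-basis of $k(U)$. Put $\sigma:=\dlog x_2\wedge\ldots\wedge\dlog x_n$ and write $\omega=f\,\dd g\wedge\sigma$. Then $\bar\eta=f\sigma\neq 0$. Expand
$$
f=\sum_{r,\nu}f_{r,\nu}^p\,g^r\,x_2^{\nu_2}\cdots x_n^{\nu_n},\qquad 0\leq r,\nu_2,\ldots,\nu_n\leq p-1,
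$$
with $f_{r,\nu}\in k(V)$. In $k(U)$ the function $g$ is a $p$-th power, and the terms with $\nu\neq 0$ contribute exact forms to $\bar\eta$. The Cartier operators of $k(U)$ and $k(V)$ thus satisfy
$$
C\bar\eta=\sum_{r=0}^{p-1}f_{r,0}\,y^{rq/p}\sigma
\qquad\text{and}\qquad
C(g^{p-1-r}\omega)=f_{r,0}\,\dd g\wedge\sigma.
$$
On the other hand,
$$
C(g^{p-1-r}\omega)=h^{-1}C(G^{p-1-r}h^r\,\dd x_1\wedge\ldots\wedge\dd x_n).
$$
The only monomials that contribute to the right-hand side are those of the form $x^{pu}(x_1\cdots x_n)^{p-1}$. Such a monomial has weighted degree $p\deg(x^u)+(p-1)(d-1)$, whereas $G^{p-1-r}h^r$ has weighted degree at most $(p-1)d-r(d-b)$. So it can occur only if
$$
p\deg(x^u)+r(d-b)\leq p-1.
$$
Since $d-b\geq q\geq p$, this forces $u=0$ and $r=0$. We conclude that $f_{r,0}=0$ for $r>0$, and $f_{0,0}=c^{1/p}f$ with $c$ as in Lemma \ref{choice} (iii). Hence $C\bar\eta=c^{1/p}\bar\eta$.
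\end{proof}

\section{Vanishing at the boundary}
\label{sec.boundary}

Let $U$ and $\eta$ be as in \ref{construction}. This section is devoted to the following result.

\begin{theorem}\label{vanishing}
The section $[\eta]\in W_e\Omega^{n-1}(U)$ vanishes at the boundary.
\end{theorem}

Let $\gamma:\Spec\Frac(O)\to U$ be an escaping arc. We write $x=(x_1,\ldots,x_n)$ and $y$ for its coordinates, and $v$ for the valuation of $O$. If $x\in V(O)$, then $y\in O$, so the closed point of $\Spec O$ must map to a critical point of $g$. The theorem therefore follows from Propositions \ref{infinity} and \ref{critical} below.

\begin{proposition}\label{infinity}
If $x\notin V(O)$, then $\gamma^*[\eta]$ is negligible.
\end{proposition}

\begin{proof}
Choose $\wt O$ and $t$ as in \ref{log}. Put $w_i:=v(x_i)$ if $x_i\neq 0$, and $w_i:=1$ if $x_i=0$. Then $x_i=t^{w_i}\xi_i$, where $\xi_i\in O$ is a unit or zero. Let $\mu$ be the minimum of $\langle w,u-m\rangle$ for $u\in\Delta$, and let $\Gamma$ be the face on which it is attained.

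If $w_i>0$, then the vertex $(d/a_i)\epsilon_i$ is not in $\Gamma$, so $u_i=0$ on $\Gamma$. We claim that $m\notin\Gamma$. If some $w_i$ is negative, then $\Gamma$ lies in the facet $\sum a_iu_i=d$, which does not contain $m$. Otherwise the hypothesis implies that $h=x_j$ and $w_j>0$, so that $u_j=0$ on $\Gamma$, whereas $m_j=1$. This proves the claim, and also shows that $w\neq 0$.

The Laurent polynomial
$$
g^*(T):=t^{-\mu}g(t^{w_1}T_1,\ldots,t^{w_n}T_n)
$$
has coefficients in $\wt O$, and reduces to $G_\Gamma/h$ modulo $(p,t)$. This reduction does not involve the variables $T_i$ with $\xi_i=0$. By Lemma \ref{choice} (ii), some derivative $(\partial g^*/\partial T_l)(\xi)$ is thus a unit in $O$.

The equation $y^q=t^\mu g^*(\xi)$ gives $qv(y)\geq\mu$. Lift $y$ to an element $\wt y\in t^{v(y)}\wt O^\times$, or to $\wt y=0$ if $y=0$. Then $t^{-\mu}\wt y^{\,q}\in\wt O$. Since $p$ is nilpotent and the above derivative is a unit, $\xi$ lifts to a solution $\wt\xi\in\wt O^n$ of $g^*(\wt\xi)=t^{-\mu}\wt y^{\,q}$. The elements $t^{w_i}\wt\xi_i$ and $\wt y$ define a lifting $\wt\gamma:\Spec\wt O[1/t]\to\wt U$ of $\gamma$.

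Under $\wt\gamma$, the functions $h$ and $\partial g/\partial x_l$ become unit multiples of $t^{\langle w,m\rangle}$ and $t^{\mu-w_l}$, and $\dd x_i$ becomes an element of $t^{w_i}\Omega^1(\log t)$. Formula \eqref{eta} gives
$$
\wt\gamma^*\eta\in t^{\langle w,\mathbf 1-m\rangle-\mu}\,\Omega^{n-1}(\log t).
$$
The exponent is positive, because $w\neq 0$ and $\mathbf 1$ is an interior point of $\Delta$. Now apply \ref{log}.
\end{proof}

Near the critical points we use a partial normal form for $g$, which is valid for all $p$.

\begin{lemma}\label{morse}
Let $o\in V(k)$ be a critical point of $g$. There are an affine \'etale neighborhood $\wt V'\to\wt V$ of $o$, a smooth affine $W$-scheme $\wt S$ of relative dimension $n-2$, and an \'etale morphism $(z_1,z_2,\pi):\wt V'\to\AA^2\times\wt S$, such that
$$
g=z_1z_2+\pi^*(g_0)
$$
for some function $g_0$ on $\wt S$. Moreover, the subscheme $z_1=z_2=0$ contains $o$ and maps isomorphically to $\wt S$.
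\end{lemma}

\begin{proof}
By Lemma \ref{choice} (i), after a linear change of coordinates the Hessian with respect to $x_1,x_2$ is invertible at $o$. (For $p=2$, note that the Hessian is alternating.) Near $o$, the subscheme $\wt S$ defined by $\partial g/\partial x_1=\partial g/\partial x_2=0$ is then \'etale over the affine space with coordinates $x_3,\ldots,x_n$. Make the base change to $\wt S$, and translate $x_1,x_2$ so that they vanish on the tautological section. If $g_0$ is the restriction of $g$ to this section, then
$$
g-g_0=A_1x_1^2+A_2x_1x_2+A_3x_2^2
$$
for some functions $A_i$, and $A_2^2-4A_1A_3$ is invertible at $o$. On an \'etale neighborhood, a binary quadratic form with invertible discriminant is a product $z_1z_2$ of two independent linear forms. The subscheme $z_1=z_2=0$ is \'etale over $\wt S$. Replacing $\wt S$ by it and shrinking gives the last assertion.
\end{proof}

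\begin{proposition}\label{critical}
If $x\in V(O)$ specializes to a critical point $o$ of $g$, then $\gamma^*[\eta]$ is negligible.
\end{proposition}

\begin{proof}
The point $o$ is closed, by Lemma \ref{choice} (i). Take $\wt V'$ as in Lemma \ref{morse}, and put $\wt U':=\wt U\times_{\wt V}\wt V'$. After a local \'etale extension of $O$ with the same residue field, we may assume that $x$ is an $O$-valued point of $\wt V'$, with $v(z_1),v(z_2)>0$. Choose $\wt O$ and $t$ as in \ref{log}.

We may assume that $\Omega^{n-2}_{\wt S}$ has a generator $\tau$. Write $\omega=u\,\dd z_1\wedge\dd z_2\wedge\tau$, and let $\eta_0$ be the form on $\wt U'$ that \ref{construction} attaches to $\dd z_1\wedge\dd z_2\wedge\tau$. Then $\eta=u\eta_0$, and
$$
z_2\eta_0=\dd z_2\wedge\tau,\qquad z_1\eta_0=-\dd z_1\wedge\tau.
$$
On $\wt T:=\AA^1\times\wt S$, with coordinate $y$ on the first factor, consider the function $\psi:=y^q-g_0$. It satisfies $\dd\psi\wedge\tau=0$, and $z_1z_2=\psi$ on $\wt U'$. The arc gives a morphism $\Spec O\to\wt T$ that sends the closed point to a $k$-point.

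For every $N\geq 1$ we can write
$$
u=\sum_{i+j<N}u_{ij}z_1^iz_2^j+u_N,
$$
where the $u_{ij}$ are functions on $\wt S$ and $u_N\in(z_1,z_2)^N$. The product of each summand with $\eta_0$ is closed, by \ref{construction}. We show that for large $N$, the class of each product becomes negligible on the arc.

\emph{The terms with $i\neq j$.} By symmetry, assume that $i<j$. Then
$$
u_{ij}z_1^iz_2^j\eta_0=u_{ij}\psi^iz_2^{j-i-1}\dd z_2\wedge\tau
$$
is the pull-back of a closed form on $\AA^1\times\wt T$, where $z_2$ is the coordinate on the first factor. The image of the arc in this scheme extends to $\Spec O$, and the closed point maps to a $k$-point. Since $W_e\Omega^{n-1}_k=0$, the class is negligible.

\emph{The terms with $i=j$.} Suppose first that $z_2$ is non-zero on the arc. Where $z_2$ is invertible, our form is the pull-back of the closed form $u_{ii}\psi^i\dlog z_2\wedge\tau$ on $\GG_m\times\wt T$. Lift $z_2$ to a unit multiple of a power of $t$. Since $\wt T$ is smooth, we can lift $\Spec O\to\wt T$ to a morphism $\Spec\wt O\to\wt T$ that factors modulo $t$ through a $W$-point. The form $\tau$ has degree $n-2\geq 1$, so its pull-back lies in $t\,\Omega^{n-2}(\log t)$. The pull-back of the whole form then lies in $t\,\Omega^{n-1}(\log t)$, and \ref{log} applies. The case in which $z_1$ is non-zero is symmetric. If both vanish, the arc lies in the subscheme $z_1=z_2=0$ of $\wt U'$. This subscheme is given in $\wt T$ by $y^q=g_0$ and $\dd g_0\neq 0$, so it is smooth over $W$ of relative dimension $n-2$. Every $(n-1)$-form restricts to zero on it.

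\emph{The remainder.} Fix a lifting $\wt\gamma:\Spec\wt O[1/t]\to\wt U'$ of the arc. For some $B\geq 0$, it maps a finite set of generators for the coordinate ring of $\wt V'$ into $\wt O+pt^{-B}\wt O$, and it maps $z_1,z_2$ into $t\wt O+pt^{-B}\wt O$. Since $p^e=0$, the whole ring maps into $t^{-eB}\wt O$, and the ideal $(z_1,z_2)^N$ maps into $t^{N-e-2eB}\wt O$. The form $\wt\gamma^*\eta_0$ does not depend on $N$. Hence $\wt\gamma^*(u_N\eta_0)\in t\,\Omega^{n-1}(\log t)$ for large $N$, and \ref{log} applies again.
\end{proof}

\section{Exact values and growth}
\label{sec.values}

We return to hypersurfaces over $\CC$, and write $\ell(d):=\lcm(1,\ldots,d)$.

\begin{emp}\label{proof.main}
\emph{Proof of Theorem \ref{main}.}
Part (i) is Proposition \ref{upper}. For (ii), let $q=p^e$ be admissible, and choose $h$ and $G$ as in Section \ref{sec.coverings}. The polynomial
$$
F_0:=G-hy^q
$$
has weighted degree at most $d$, because $b+q\leq d$. The coefficients of $F$ generate a polynomial ring $R$ over $\ZZ$, so some homomorphism $R\to\overline{\FF}_p$ sends $F$ to $F_0$. The variety $U$ of Lemma \ref{specialization} is the one constructed in \ref{construction}. Hence $\Tor(X)\cdot\delta_U=0$ over some algebraically closed field $k$ of characteristic $p$. Theorem \ref{vanishing} and Proposition \ref{pairing} give $\Tor(X)\cdot[\eta]=0$. By Proposition \ref{order}, $q$ divides $\Tor(X)$.
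\qed
\end{emp}

\begin{corollary}\label{primes}
Let $X\subset P$ be very general of degree $d$. Then $\ell(d)$ divides $d\cdot\Tor(X)$. If $d$ is not prime, the prime divisors of $\Tor(X)$ are exactly the primes $p\leq d$.
\end{corollary}

\begin{proof}
Let $p\leq d$ be a prime, and let $q$ be its largest power with $q\leq d$. If $p\nmid d$, then $q$ is admissible. If $p\mid d$, all powers of $p$ up to $d/2$ are admissible. So $q/p$ divides $\Tor(X)$, and so does $p$ when $d\neq p$. Finally, $d!$ has no prime divisor greater than $d$.
\end{proof}

\begin{theorem}\label{exact}
A very general threefold $X_{12}\subset\PP(1,1,1,4,6)$ has torsion order $27720$. A very general threefold $X_{24}\subset\PP(1,1,3,8,12)$ has torsion order $5354228880$.
\end{theorem}

\begin{proof}
In the first case, the upper bound of Theorem \ref{main} is
$$
\frac{12!}{1!\,4!\,6!}=27720=8\cdot 9\cdot 5\cdot 7\cdot 11.
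$$
The factors $8$ and $9$ are admissible with $b=1$, and the others with $b=0$. In the second case, the upper bound is
$$
\frac{24!}{3!\,8!\,12!}=5354228880=16\cdot 9\cdot 5\cdot 7\cdot 11\cdot 13\cdot 17\cdot 19\cdot 23.
$$
Here $16$ is admissible with $b=3$, and $9$ with $b=8$. The other factors are admissible with $b=0$.
\end{proof}

\begin{example}
For several other threefolds, Theorem \ref{main} determines the odd part of the torsion order and leaves two or three possible values.
$$
\begin{array}{c|c|c}
(a_1,a_2,a_3)&d&\text{possible values of }\Tor(X)\\ \hline
(1,1,3)&6&60,\ 120\\
(1,2,4)&8&420,\ 840\\
(2,3,6)&12&27720,\ 55440\\
(2,6,9)&18&\ell(18)/2,\ \ell(18)\\
(4,5,10)&20&\ell(20)/2,\ \ell(20)\\
(6,14,21)&42&\ell(42)/2,\ \ell(42),\ 2\ell(42)
\end{array}
$$
The first row is the sextic double solid.
\end{example}

Sylvester's sequence is defined by $s_0:=2$ and $s_{i+1}:=s_0\cdots s_i+1$. It satisfies
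$$
\frac1{s_0}+\ldots+\frac1{s_{n-1}}+\frac1{s_0\cdots s_{n-1}}=1.
$$
So the degree $d:=s_0\cdots s_{n-1}$ and the weights $a_i:=d/s_{i-1}$ satisfy the assumptions of Section \ref{sec.hypersurfaces}. For $n=3,4,5$ the degree is $42$, $1806$ and $3263442$. The upper bound in Theorem \ref{main} is then the integer that Hanson \cite{Han} used to estimate $\ell(d)$.

\begin{theorem}\label{growth}
Let $n\geq 3$ and $d=s_0\cdots s_{n-1}$. A very general hypersurface
$$
X_d\subset\PP(1,1,d/s_0,\ldots,d/s_{n-1})
$$
is a rationally connected variety of dimension $n$, and
$$
2^{2^{2^{n-1}}}<\ 2^d/d\ \leq\ \Tor(X_d)\ \leq\ d\,3^d.
$$
A prime $p$ divides $\Tor(X_d)$ if and only if $p\leq d$.
\end{theorem}

\begin{proof}
The last assertion is Corollary \ref{primes}. The same corollary gives $\Tor(X_d)\geq 2^d/d$, because $\ell(d)\geq 2^d$ for $d\geq 7$ \cite{Nai}. Passing from $n$ to $n+1$ replaces $d$ by $d(d+1)$, so $d>2\cdot 2^{2^{n-1}}$ for $n\geq 3$ by induction. Together with $2^d/d\geq 2^{d/2}$, this gives the first inequality. Expanding $d^d=(1+a_1+\ldots+a_n)^d$ by the multinomial theorem, we find
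$$
\frac{d!}{a_1!\cdots a_n!}\leq\frac{d^d}{a_1^{a_1}\cdots a_n^{a_n}}=d\cdot\Bigl(\prod_{i=0}^{n-1}s_i^{1/s_i}\Bigr)^d.
$$
The upper bound follows, since $\sum_{i\geq 0}\log(s_i)/s_i<1.09<\log 3$.
\end{proof}

In particular, the degree of any dominant rational map $\PP^n\dashrightarrow X_d$ is divisible by all primes $p\leq d$. We do not know whether such a map exists.

\begin{remark}
The conclusions of Theorems \ref{main}, \ref{exact} and \ref{growth} also hold for a Zariski dense set of hypersurfaces defined over a number field. Indeed, for each prime $p$ having an admissible power, take the polynomial $F_0$ of \ref{proof.main} for the largest such power. Its coefficients lie in a finite field. Choose a number field that has, above each of these finitely many primes, a prime whose residue field contains that finite field. By the Chinese Remainder Theorem, there is a polynomial $F$ over its ring of integers with all the prescribed reductions. The polynomials in this congruence class are Zariski dense, and so are the general ones among them. Proposition \ref{upper} and Lemma \ref{specialization} apply to the latter.
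\end{remark}

\begin{remark}
We know of no weights with $n\geq 3$ for which the torsion order of the very general hypersurface is smaller than $d!/(a_1!\cdots a_n!)$. The forms used here have order at most $d$, so they cannot detect more than $\ell(d)$. For instance, they do not decide between the values $60$ and $120$ for the sextic double solid.
\end{remark}

\end{document}
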